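\documentclass[prl,twocolumn,showpacs,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{A Ceiling on the Orthogonality-Catastrophe Slowdown in Electron Glasses.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{72.20.-i 72.80.Ng 72.15.Rn 72.40.+w}

\begin{abstract}
The slowing of electron glasses with increasing carrier concentration has been
attributed to the orthogonality catastrophe in small disordered metals. We prove that
this mechanism has a ceiling. A channel of free electrons with any disorder, coupled by a
contact potential of any strength, cannot reduce a golden-rule hopping rate below
$k_BT\nu$ times its bare value, where $\nu$ is the compressibility of the contact
orbital. The bound is sharp, and a similar one holds for extended potentials in metals.
An exponential orthogonality catastrophe for a point impurity at the Anderson transition
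is excluded as well. In a model of metallic puddles with parameters estimated for GeSbTe,
the mechanism allows an infrared-induced slowdown of about two, against the seventeen
observed.
\end{abstract}
\maketitle

Anderson insulators with a high carrier concentration $n$ relax for hours and remember
their history \cite{glass,vaknin}. The role of $n$ was isolated by Ovadyahu \cite{ov15},
who added carriers to a GeSbTe film by a brief infrared exposure. The conductance rose by
about 50\%, yet the characteristic time of the two-dip experiment grew from 33 to 580
minutes. He proposed that multiply occupied localized states act as small disordered
metals, whose Anderson orthogonality catastrophe (AOC) \cite{anderson} impedes the slow
transitions \cite{ov15,ov07}. Later work gave more weight to disorder while retaining the
AOC as a contributing cause \cite{ov17}. The meaning of the two-dip time has also been
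questioned \cite{grenet}.

To judge the proposal one must know how strong the AOC can be. In a clean metal each
channel suppresses a rate by a power of $T/E_F$ \cite{clean}. Disorder enhances the
effect \cite{gefen} and distributes it broadly \cite{hentschel}. At the Anderson
transition, a perturbative calculation predicts an overlap that decays exponentially with
a power of the system size \cite{kettemann}. Numerical work on point impurities in
critical systems finds a power law instead \cite{vahedi}. The general rigorous results on
the AOC bound the ground-state overlap from above \cite{gkmo}, whereas the slowdown is
limited by a bound from below, at finite temperature and strong coupling. Such a bound is
proved here. It holds for every realization of the disorder, and it involves only a
thermodynamic property of the unperturbed system.

The model is that of Ref.~\cite{ov15} made explicit. A hop changes the one-particle
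Hamiltonian of a nearby puddle of free electrons from $h_0$ to $h_1=h_0+V$. The many-body
Hamiltonians, which include the chemical potential $\mu$, are $H_0$ and $H_1$. Their
Gibbs states are $\rho_{0,1}=e^{-\beta H_{0,1}}/Z_{0,1}$, with $\beta=1/T$ and $k_B=1$.
Puddles equilibrate between hops. Phonons supply an energy $E$ at the heat-bath rate
$\Gamma_0(E)=\gamma/(1+e^{\beta E})$, where $\gamma$ contains the tunneling probability.
Let $\rho_0=\sum_ip_i|i\rangle\langle i|$ and $\rho_1=\sum_jq_j|j\rangle\langle j|$. The
golden rule, which is appropriate for slow hops, gives
\begin{equation}
\Gamma(E)=\gamma\sum_{ij}|\langle i|j\rangle|^2\frac{z\,p_iq_j}{p_i+zq_j},
\qquad z=e^{-\beta E}. \label{rate}
\end{equation}
Here $E$ includes the change in the free energy of the puddle. Thus $\Gamma$ and
$\Gamma_0$ obey the same detailed balance, and their ratio is the purely kinetic effect
of the AOC.

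Our main result concerns a contact potential $V=v|\phi\rangle\langle\phi|$ on a normalized
orbital $\phi$, which we call one channel. With $f$ the Fermi function, let
\[
\nu=\frac{\partial}{\partial\mu}\langle\phi|f(h_0)|\phi\rangle,\qquad
F=\big(\Tr|\sqrt{\rho_0}\sqrt{\rho_1}|\big)^2
\]
be the local compressibility and the Uhlmann fidelity \cite{uhlmann}.
\textit{For every finite Hermitian matrix $h_0$, every real $v$, $\mu$ and $E$, and every
$T>0$,}
\begin{equation}
T\nu\;\le\;F\;\le\;\frac{\Gamma(E)}{\Gamma_0(E)}\;\le\;1 . \label{main}
\end{equation}

The coefficient of $T\nu$ cannot be raised. For a single level of occupancy $f$ and
$v\to+\infty$ one has $T\nu=f(1-f)$ and $F=1-f$. The ratio $\Gamma/\Gamma_0$ tends to
$1-f$ as $z\to\infty$, so the three quantities agree to leading order as $f\to1$. In a
clean metal the ratio scales as $T^{(\delta/\pi)^2}$, with $\delta$ the phase shift
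\cite{clean}. Equation (\ref{main}) says that, as long as $\nu$ stays finite, no disorder
does worse than a clean channel with $\delta\to\pi$.

We first prove the last two inequalities in Eq.~(\ref{main}). They hold for any two Gibbs
states, and related inequalities are known in quantum hypothesis testing \cite{ns}. For a
suitable unitary $U$,
\[
\sqrt F=\sum_{ij}\sqrt{p_iq_j}\,\langle i|j\rangle\langle j|U|i\rangle .
\]
Since $\sum_{ij}|\langle j|U|i\rangle|^2(p_i+zq_j)=1+z$, the Schwarz inequality gives
\[
F\le(1+z)\sum_{ij}|\langle i|j\rangle|^2\frac{p_iq_j}{p_i+zq_j}
=\frac{\Gamma}{\Gamma_0}.
\]
The upper bound follows from $pq/(p+zq)\le(zp+q)/(1+z)^2$. The Miller-Abrahams rate
$\gamma\min(1,z)$ lies between $\Gamma_0$ and $2\Gamma_0$, so using it instead changes
the ratio by at most a factor of two.

The substance of Eq.~(\ref{main}) is its first inequality. We obtain it from a bound on
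the overlap $A(T,\mu)=\Tr\sqrt{\rho_0}\sqrt{\rho_1}$:
\begin{equation}
A\;\ge\;G\equiv\Big\langle\phi\Big|\frac1{2\cosh[\beta(h_0-\mu)/2]}\Big|\phi\Big\rangle .
\label{AG}
\end{equation}
Write $A=Z/\sqrt{Z_0Z_1}$ and $G=Y/Z_0$, where
\begin{align*}
Z&=\Tr\big(e^{-\beta H_0/2}e^{-\beta H_1/2}\big),\\
Y&=\Tr\big(e^{-\beta H_0/2}\,c_\phi\,e^{-\beta H_0/2}\,c_\phi^\dagger\big),
\end{align*}
and $c_\phi$ removes an electron from $\phi$. We must show that $Z_1Y^2\le Z^2Z_0$. A
particle-hole transformation reverses $v$ and preserves $A$ and $G$, so we take $v\ge0$.

The idea is to remove the fermion signs and then compare two systems configuration by
configuration. Lanczos recursion starting from $\phi$ turns $h_0-\mu$ into an open chain
of $N$ sites, with energies $e_j$ and hopping elements $-t_j<0$. Its first site is
$\phi$. Orbitals not reached by the recursion decouple and affect neither $A$ nor $G$.

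We describe world lines on this chain \cite{hirsch} by heights. Divide the imaginary-time
circle into $2K$ slices of length $\theta=\beta/2K$, with all $\theta t_j\le1$. To slice
$k$ assign integers $\eta_j(k)\in\{0,\dots,N+1\}$, $j=0,\dots,N$, and define occupations
$n_j(k)=\eta_j(k)-\eta_{j-1}(k)$. The weight $\mathcal W(\eta)$ vanishes unless every
$n_j(k)$ is 0 or 1 and $\eta_N(k)$ is independent of $k$. Otherwise
\begin{equation}
\mathcal W=\prod_k\prod_{j=1}^{N-1}(\theta t_j)^{|\eta_j(k+1)-\eta_j(k)|}
\prod_{j=1}^Ne^{-\theta e_jn_j(k)} . \label{weight}
\end{equation}
For $a,b\in\{0,1\}$, fix $\eta_0=a$ on the first half of the circle and $\eta_0=b$ on the
second. Multiply $\mathcal W$ by $e^{-\theta un_1(k)}$ for each slice of the first half,
and by $e^{-\theta u'n_1(k)}$ for each slice of the second. Denote the sum over heights
by $[a,b;u,u']$.

Between slices with equal $\eta_0$, the transfer matrix defined by Eq.~(\ref{weight}) is
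$1-\theta H_0+O(\theta^2)$, because a unit change of one height is a hop across one bond.
Where $\eta_0$ rises or falls by one, the transfer matrix is $c_\phi+O(\theta)$ or
$c_\phi^\dagger+O(\theta)$, respectively. Hence, as $K\to\infty$,
\begin{gather*}
[0,0;0,0]\to Z_0,\qquad [1,1;v,v]\to Z_1,\\
{[1,1;v,0]},\ [1,1;0,v]\to Z,\\
{[1,0;0,0]},\ [0,1;0,0]\to Y .
\end{gather*}

Let $\vee$ and $\wedge$ denote the pointwise maximum and minimum of heights. Every factor
and constraint in $\mathcal W$ has the form $e^{-\Phi}$, with $\Phi$ a convex function
(possibly infinite) of the difference of two heights. The values of such a difference in
$\eta\vee\eta'$ and $\eta\wedge\eta'$ lie between its values in $\eta$ and $\eta'$, and
have the same sum. Therefore
\begin{equation}
\mathcal W(\eta)\mathcal W(\eta')\le\mathcal W(\eta\vee\eta')\mathcal W(\eta\wedge\eta').
\label{lattice}
\end{equation}
We now use the four-functions theorem of Ahlswede and Daykin \cite{ad}. It states that if
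nonnegative functions on a finite distributive lattice satisfy
$f_1(\eta)f_2(\eta')\le f_3(\eta\vee\eta')f_4(\eta\wedge\eta')$ for all pairs, then
$\sum f_1\sum f_2\le\sum f_3\sum f_4$. It yields
\begin{align}
[1,1;v,v]\,[1,0;0,0]&\le[1,1;0,v]\,[1,0;v,0],\label{one}\\
{[1,0;v,0]}\,[0,1;0,0]&\le[1,1;v,0]\,[0,0;0,0].\label{two}
\end{align}
In each line the boundary heights on the right are the maximum and minimum of those on
the left. By Eq.~(\ref{lattice}), only the factors containing $v$ remain to be checked,
and there are two cases.

On the second half of Eq.~(\ref{one}) and the first half of Eq.~(\ref{two}), $\eta_0=1$
and $\eta_0'=0$. Then $\eta_1\ge1\ge\eta_1'$. The maximum has the same $n_1$ as $\eta$ and
carries the potential, so the factors are equal. On the first half of Eq.~(\ref{one}),
$\eta_0=\eta_0'$. The potential now passes to the minimum, whose occupation is
$\min(n_1,n_1')\le n_1$. For $v\ge0$ this cannot lower the weight.

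Multiply Eq.~(\ref{one}) by $[0,1;0,0]$, apply Eq.~(\ref{two}), and let $K\to\infty$. The
result is $Z_1Y^2\le Z^2Z_0$, which proves Eq.~(\ref{AG}).

To pass from $A$ to $F$ we use an identity valid for any one-body $V$:
\begin{equation}
\ln F(T,\mu)=\int_{-\infty}^{\infty}\frac{ds}{\pi\cosh s}\,
\ln A\Big(\frac T2,\mu+sT\Big). \label{avg}
\end{equation}
To derive it, define a Hermitian matrix $m$ by
$e^{-2\beta m}=e^{-\beta h_0/2}e^{-\beta h_1}e^{-\beta h_0/2}$, so that
$2\Tr m=\Tr(h_0+h_1)$. For a function $L$ of the energy put
\[
S[L]=\Tr[2L(m)-L(h_0)-L(h_1)],
\]
which vanishes when $L$ is affine. The determinant formula for free-fermion traces gives
\begin{align*}
\ln F(T,\mu)&=S[\ln2\cosh(\zeta/2)],\\
2\ln A(T/2,\mu+sT)&=S[\ln2\cosh(\zeta-s)],
\end{align*}
where $\zeta=\beta(E-\mu)$. Equation (\ref{avg}) then follows from
\begin{equation}
\int\frac{ds}{\pi\cosh s}\ln2\cosh(\zeta-s)=2\ln2\cosh\frac\zeta2 . \label{int}
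\end{equation}
With $t=e^s$, this is the standard integral
$\int_0^\infty dt\,\ln(t^2+e^{2\zeta})/(1+t^2)=\pi\ln(1+e^\zeta)$.

Equation (\ref{avg}) expresses $F$ as a geometric mean. By Jensen's inequality, the
geometric mean of a sum of positive terms is at least the sum of their geometric means.
Expand Eq.~(\ref{AG}) in the eigenstates of $h_0$, with reduced energies $\zeta_i$ and
contact amplitudes $\phi_i$, and apply Eq.~(\ref{int}) to each term. This gives
\[
F\ge\sum_i\frac{|\phi_i|^2}{4\cosh^2(\zeta_i/2)}=T\nu ,
\]
and completes the proof of Eq.~(\ref{main}).

Equation (\ref{AG}) also bounds the overlap of the ground states $|0\rangle$ and
$|0'\rangle$ at fixed electron number. This is the relevant quantity for an isolated
puddle whose level spacing far exceeds $T$. Take $v>0$ and the generic case of
nondegenerate levels with all $\phi_i\ne0$, so that the levels of $h_0$ and $h_1$
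interlace strictly. Let $\epsilon_*$ and $\phi_*$ belong to the lowest empty orbital of
$h_0$. Set $\mu=\epsilon_*+sT$ and let $T\to0$. Then $\rho_1\to|0'\rangle\langle0'|$,
while in $\rho_0$ that orbital is filled with probability $f=1/(1+e^{-s})$. Hence
$A\to\sqrt{1-f}\,|\langle0|0'\rangle|^2$ and $G\to\sqrt{f(1-f)}\,|\phi_*|^2$. Sending
$s\to\infty$ leaves
\begin{equation}
|\langle0|0'\rangle|^2\ge|\phi_*|^2 . \label{ground}
\end{equation}
For $v<0$ the highest filled orbital takes the place of the lowest empty one.

In a critical sample of size $L$, multifractal scaling gives
$\langle\ln|\phi_*|^2\rangle\simeq-\alpha_0\ln L$. The typical squared overlap then decays
no faster than the power $L^{-\alpha_0}$, whatever the impurity strength. The exponential
law of Ref.~\cite{kettemann} is thus incompatible with the statistics from which it was
derived, in agreement with the numerical findings of Ref.~\cite{vahedi}. Exponentially
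small overlaps remain possible in the localized phase \cite{khemani}, where $\phi_*$ is
itself exponentially small.

A real hop also perturbs several orbitals of the same metal, and these cannot be mapped
onto one chain. A bound of the same type survives if the density of states is metallic in
every channel. Let $h_0$ be a bounded Hamiltonian on an infinite lattice, and let $V$ have
finite support and rank $r$. Suppose that the spectral projections $P_0$ and $P_1$ of
$h_0$ and $h_1$ satisfy the operator inequality
\begin{equation}
V\,dP_{0,1}(E)\,V\ge\kappa|V|\,dE\quad\text{for }|E-\mu|\le T, \label{metal}
\end{equation}
with $0<\kappa\le1$. For one channel, $\kappa$ is a lower bound on $|v|$ times the local
density of states. Nothing is assumed at other energies.
\textit{Then, along any increasing sequence of boxes exhausting the lattice,}
\begin{equation}
\liminf F\ge\Big(\frac{c_0\,\kappa\,T}{T+\|V\|}\Big)^{r}, \label{rank}
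\end{equation}
\textit{where $c_0>0$ is a universal constant.} The power of $T$ is that of $r$ clean
channels with $\delta\to\pi$.

The proof first reduces the problem to a single singular value. Work in a finite box with
$A=A(T/2,\mu+sT)$. Put $x=\beta(h_0-\mu)-s$, $w=\beta V$, $y=x+w$ and $g(x)=x/\sinh x$.
For one-particle vectors $a,b$ define
\begin{align*}
Q(a,b)={}&\big|g(x)^{1/2}(e^{-x/2}a-e^{x/2}b)\big|^2\\
&+\big|g(y)^{1/2}(e^{y/2}a+e^{-y/2}b)\big|^2 .
\end{align*}
The determinant of this positive form is
$\det[g(x)e^x]\det[g(y)e^y]\det(1+e^{-x}e^{-y})^2$, and therefore
\[
A^2=\frac{\det Q}{\det(2x\coth x)\det(2y\coth y)} .
\]
Its matrix is
\[
Q=\begin{pmatrix}C+w&D\\D&C-w\end{pmatrix},
\]
where $C=x\coth x+y\coth y\ge2$ and $D=g(y)-g(x)$, with $\|D\|\le1$. Concavity of
$\ln\det$ bounds the denominator of $A^2$ by $(\det C)^2$. Thus
$A^2\ge\prod_k(1-\sigma_k^2)$, where $1>\sigma_1\ge\sigma_2\ge\dots$ are the singular
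values of $C^{-1/2}(w+iD)C^{-1/2}$.

Since $w$ has rank $r$, $\sigma_{r+k}$ is at most half the $k$th singular value of $D$.
Using $1-t/4\ge(3/4)^t$ on $[0,1]$, we find
\begin{equation}
A^2\ge(1-\sigma_1)^r\,(3/4)^{\Tr D^2}. \label{reduce}
\end{equation}
Write $D$ as a Cauchy integral along the two lines at distance $\pi/2$ from the real
axis. On these lines $g$ is integrable, and the difference of the resolvents has rank at
most $r$ and norm at most $4/\pi$. Hence $\Tr D^2$ is at most a universal constant times
$r$. As the box grows, the resolvents and $C^{-1/2}$ converge strongly, and the same
integral shows that $D$ converges in norm to a compact operator. So $\sigma_1$ converges,
and it suffices to estimate, in the infinite system,
\begin{equation}
1-\sigma_1=\inf_{a,b}\frac{Q(a,b)}{\langle a,Ca\rangle+\langle b,Cb\rangle}. \label{inf}
\end{equation}

For this purpose consider a vector function obeying
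\begin{equation}
\dot\psi+h(\tau)\psi=J,\qquad\psi(\tau+2)=-\psi(\tau). \label{ode}
\end{equation}
Here $h(\tau)$ has period 2 and equals $y$ on $(-1,0)$ and $x$ on $(0,1)$. The norms
$\|\psi\|$ and $\|J\|$ are $L^2$ norms over a period, and $\lesssim$ hides factors
$c_1e^{c_1|s|}$ with $c_1$ universal. We claim that
\begin{equation}
\|\psi\|\lesssim\|J\|/\kappa . \label{gap}
\end{equation}

Because $h(1-\tau)=h(\tau)$, the terms containing $h$ cancel in the derivative of
$\langle\psi(\tau),\psi(1-\tau)\rangle$. Integrating this derivative over
$I=(-\frac12,\frac12)$ gives
\[
|\psi(\tfrac12)|^2+|\psi(-\tfrac12)|^2\le\|J\|\|\psi\|\le\Lambda^2,
\]
where $\Lambda^2=\|J\|\|\psi\|+\|J\|^2$.

Next take $\omega$ in the window $|\omega+s|\le1$. On $I$ define
$\chi=e^{\omega\tau}\psi$ and $\Psi(\tau)=\int_{-1/2}^\tau\chi$, and put
$\Psi_-=\Psi(0)$ and $\Psi_+=\Psi(\frac12)-\Psi(0)$. Integrating Eq.~(\ref{ode}) gives
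\begin{align*}
\chi+(y-\omega)\Psi&=R\qquad(\tau<0),\\
\chi+(x-\omega)\Psi+w\Psi_-&=R\qquad(\tau>0),
\end{align*}
with $R(\tau)=\chi(-\frac12)+\int_{-1/2}^\tau e^{\omega\tau'}J\,d\tau'$, so that
$|R|\lesssim\Lambda$. Take the real inner product with $\chi=\dot\Psi$ and integrate over
$I$. Eliminating $(x-\omega)\Psi(\frac12)$ by the second equation yields
\begin{multline*}
\int_I|\chi|^2+\tfrac12\re\langle\Psi_-,w\Psi_+\rangle\\
=\re\!\int_I\langle R,\chi\rangle
-\tfrac12\re\big\langle R(\tfrac12)-\chi(\tfrac12),\Psi(\tfrac12)\big\rangle .
\end{multline*}
The right side is $\lesssim\Lambda(\int_I|\chi|^2)^{1/2}$. Consequently
\begin{equation}
\int_I|\psi|^2\lesssim\Lambda^2+\sum_\pm\langle\Psi_\pm,|w|\Psi_\pm\rangle . \label{half}
\end{equation}

The metallic condition controls the last sum. Equation (\ref{ode}) implies
\[
\int_{-1/2}^0\!e^{x\tau}w\psi
=e^{-x/2}\psi(-\tfrac12)-e^{x/2}\psi(\tfrac12)+\int_Ie^{x\tau}J .
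\]
Project both sides onto the spectral window $|x+s|\le1$. The right side then has norm
$\lesssim\Lambda$. The squared norm of the left side is
$\int\langle w\Psi_-(\omega),dP_0\,w\Psi_-(\omega)\rangle$, where $\omega$ is the spectral
value of $x$. Equation (\ref{metal}) therefore gives
\[
\kappa\int_{|\omega+s|\le1}d\omega\,\langle\Psi_-,|w|\Psi_-\rangle\lesssim\Lambda^2 .
\]
The integrating factor $e^{y\tau}$ gives the same bound for $\Psi_+$. Averaging
Eq.~(\ref{half}) over the window shows that $\int_I|\psi|^2\lesssim\Lambda^2/\kappa$. The
interval $(\frac12,\frac32)$ is treated by interchanging $x$ and $y$. Thus
$\|\psi\|^2\lesssim\Lambda^2/\kappa$, which implies Eq.~(\ref{gap}).

Solving Eq.~(\ref{ode}) on each half period shows that $Q(a,b)$ is the least $\|J\|^2$
compatible with $\psi(0)=a$ and $\psi(1)=b$. For the minimizing $\psi$,
\[
Q=\|\dot\psi\|^2+\|h\psi\|^2+\langle a,wa\rangle-\langle b,wb\rangle .
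\]
Hence $\|\dot\psi\|^2\le Q+B$, where $B=\|w\|(|a|^2+|b|^2)$. Combine this with
$|\psi(\tau)|^2\le\frac12\|\psi\|^2+2\|\psi\|\|\dot\psi\|$ and Eq.~(\ref{gap}) to obtain
\[
B\lesssim Q+(1+\|w\|)^2\|\psi\|^2\lesssim(1+\|w\|)^2Q/\kappa^2 .
\]
Since $C\ge2$ and $\|D\|\le1$, the denominator in Eq.~(\ref{inf}) is at most $2(Q+B)$. So
$1-\sigma_1\gtrsim\kappa^2/(1+\|w\|)^2$, and Eq.~(\ref{reduce}) gives
\[
\liminf\ln A\ge r\Big[\ln\frac{\kappa}{1+\|w\|}-c_2(1+|s|)\Big]
\]
with $c_2$ universal. Inserting this in Eq.~(\ref{avg}) proves Eq.~(\ref{rank}). Fatou's
lemma applies because the Golden-Thompson inequality gives $A\ge e^{-\Tr|w|}$ in every
box.

We now return to the glass. Let each hop perturb at most $M$ independent contact channels,
all with $T\nu\ge e^{-\ell}$. A rate dressed by some of the channels is a positive
superposition of shifted rates $\Gamma_0$. Equation (\ref{main}) holds at every energy, so
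each further channel multiplies the rate by a factor between $e^{-\ell}$ and 1. Two
consequences follow.

The first is a ceiling on the whole relaxation spectrum. Consider the master equation of
the hopping electrons, with arbitrary interactions among them and with multi-electron hops
allowed. Dressing at fixed free energies preserves the equilibrium distribution. It
multiplies each term of the Dirichlet form by a factor between $e^{-M\ell}$ and 1. By the
min-max principle, the ordered relaxation times obey
\begin{equation}
\tau_k^{\rm bare}\le\tau_k\le e^{M\ell}\,\tau_k^{\rm bare}\quad\text{for every }k .
\label{spectrum}
\end{equation}
A hierarchy of constraints therefore cannot compound the AOC beyond its maximal effect on
a single transition. For a contact of the size of a Fermi wavelength, $\nu\sim1/E_F$. The
ceiling is then of order $(E_F/T)^M$, which grows only as a power of $n$.

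The second consequence limits the response to added carriers. Suppose that each puddle has
an independent random potential offset, with a single-peaked probability density of height
$1/W$. Let illumination shift $\mu$ by $\delta\mu$, with $T\nu\ge e^{-\ell}$ before and
after. At given $\gamma$ and $E$, a puddle affects the rate only through its internal
Hamiltonian, its coupling, and the difference between $\mu$ and its offset. The
distributions of that difference before and after illumination are within $|\delta\mu|/W$
in total variation. The two ensembles can thus be paired so that each puddle is unchanged
except with probability at most $|\delta\mu|/W$. A changed puddle alters $\ln\Gamma$ by at
most $\ell$ per channel. In this pairing,
\begin{equation}
\big\langle|\ln\Gamma_{\rm light}-\ln\Gamma_{\rm dark}|\big\rangle
\le M\ell\,\frac{|\delta\mu|}{W}. \label{shift}
\end{equation}
The bound does not contain $\gamma$, so it applies to the slowest hops as well as to
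faster ones.

The comparison with experiment requires estimates of the parameters. Reference \cite{ov15}
gives $n=(6\pm3)\times10^{20}$~cm$^{-3}$ and $\Delta n\approx10^{19}$~cm$^{-3}$ at 4.1~K.
We take $E_F\approx0.3$~eV, so that $T\nu\approx10^{-3}$ and $\ell\approx7$. Localization
requires disorder at least of order $E_F$ \cite{ov17}. Assuming the same of the offsets
gives $|\delta\mu|/W\approx\Delta n/n\approx1/60$. One puddle at each end of a hop, with
two spin directions, gives $M=4$. Equation (\ref{shift}) then allows the geometric-mean
rate to fall by a factor of 1.6, or 2.5 for the lowest quoted $n$. If the two-dip time is
read as a relaxation time, the observed factor is 17. At the central value of $n$ this
would need about 25 channels per hop, each saturating the bound.

These numbers test the AOC of metallic puddles; they do not identify the actual cause of
the slowdown. Interactions within a puddle, and changes of $\gamma$ or of the static
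energy landscape, lie outside the calculation. Equation (\ref{main}) does show where a
larger effect can hide, namely in orbitals with very small $\nu$. The example that
saturates it is a deep level pushed through the Fermi energy by the hop, so that a second
electron has to move. This points to the multi-particle transitions also considered in
Ref.~\cite{ov15}.

In summary, the orthogonality catastrophe of a free-electron contact channel leaves at
least the fraction $k_BT\nu$ of a hopping rate, for any disorder and any coupling. In a
metal, a potential of rank $r$ leaves at least a constant times $T^r$. The same factors
bound every relaxation time of the glass. For a few metallic channels per hop and
potential fluctuations of order $E_F$, the mechanism is too insensitive to carrier
concentration to account for the infrared-induced slowdown in GeSbTe.

\end{document}
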